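\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Kronecker quiver Grassmannians by Gaussian elimination]{Cells of quiver Grassmannians of Kronecker type by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Cerulli Irelli and Esposito on the cellular decomposition and the Betti numbers of the quiver Grassmannians of indecomposable Kronecker representations. A single recursion on monic polynomials provides free coordinates on every cell, and the product formula for the Poincar\'e polynomial is read off from these coordinates. As an application, we recover the geometric realization of the canonical bases of cluster algebras of types $A_1^{(1)}$ and $A_2^{(1)}$.
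\end{abstract}
\maketitle

\section{Introduction}\label{Sec:Intro}

The Laurent coefficients of the cluster variables of an acyclic quiver are sums of Euler characteristics of quiver Grassmannians \cite{CC}, \cite{CK}. Here the quiver Grassmannian $Gr_\ee(M)$ is the projective scheme of subrepresentations of $M$ with dimension vector $\ee$. For the Kronecker quiver, Caldero and Zelevinsky \cite{CZ} found these Euler characteristics to be products of two binomial coefficients. Cerulli Irelli and Esposito \cite{CE} then determined the geometry behind their formulas. The purpose of this paper is to give a short proof of that result.

Let $M$ be one of the indecomposable representations $P_n$, $R_n$, $I_n$, of dimension vectors $(n,n+1)$, $(n,n)$, $(n+1,n)$. The torus $T=\CC^*$ acts on $X=Gr_\ee(M)$. The main result of \cite{CE} has two parts. First, the attracting sets
$$
X_L=\{N\in X:\ \lim_{\lambda\to0}t_\lambda N=L\},\qquad L\in X^T,
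$$
form a cellular decomposition of $X$, and $X_L$ is isomorphic to the positive weight part $\Hom(L,M/L)^+$ of the tangent space. Second, the Poincar\'e polynomials are
\begin{equation}\label{Eq:Poincare}
\begin{aligned}
P_{Gr_\ee(R_n)}(t)&=P_{Gr_{e_2-e_1}(e_2)}(t)\;P_{Gr_{e_2-e_1}(n-e_1)}(t),\\
P_{Gr_\ee(P_n)}(t)&=P_{Gr_{e_1}(e_2-1)}(t)\;P_{Gr_{e_2-e_1}(n+1-e_1)}(t),\\
P_{Gr_\ee(I_n)}(t)&=P_{Gr_{e_1}(e_2+1)}(t)\;P_{Gr_{e_2-e_1}(n-e_1)}(t).
\end{aligned}
\end{equation}
Here $Gr_k(m)$ is the Grassmannian of $k$--planes in $\CC^m$, which is empty unless $0\le k\le m$. We prove the two parts as theorems~\ref{Thm:CellDec} and~\ref{Thm:Poincare}.

The proof in \cite{CE} stratifies $Gr_\ee(R_n)$ by smooth varieties and applies an extension of Bia{\l}ynicki-Birula's theorem, obtained through resolution of singularities. It computes the dimensions of the cells from exact sequences of $\Hom$ and $\mathrm{Ext}$ spaces, and reaches \eqref{Eq:Poincare} by induction. Several other approaches are known. Sz\'ant\'o \cite{Sz} counts points over finite fields with Hall algebras, reflection functors and a $q$--binomial identity. Schubert cells, already used in \cite{CZ}, are shown to be affine spaces for the exceptional Kronecker representations in \cite{Lo} and \cite{LW}, and Alvarez and Lee \cite{AL} describe their equations for $P_n$. In \cite{CEFR} cellular decompositions are obtained for all affine quivers from affine bundles attached to short exact sequences.

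Two further lines of work are close to ours. The variety $Gr_\ee(R_n)$ is a regular nilpotent partial Hessenberg variety. Such varieties are paved by their intersections with Schubert cells \cite{Ty}, \cite{Pr}, \cite{Fr}, and Horiguchi \cite{Ho} deduces a product formula for their Poincar\'e polynomials from the case of complete flags. The variety $Gr_\ee(P_n)$ parametrizes graded ideals of $\CC[x,y]$ with a fixed Hilbert function. For these, G\"ottsche \cite{Go} and Iarrobino and Yam\'eogo \cite{IY} constructed cells, and the hook code of \cite{IY} matches the cells with those of a product of Grassmannians. The cells below are the Schubert cells of these papers, and our pairs of partitions play the role of the hook code.

What we add is a way of writing down the cells in which no equation has to be solved. A subrepresentation of $P_n$ is a pair of spaces of polynomials with $U+xU\subset W$. We choose bases of $U$ and $W$ together, by increasing degree, and whenever $f$ enters the basis of $U$ we put $xf$ in the basis of $W$. All remaining coefficients are then free (section~\ref{Sec:CellDec}). They fill two independent Young diagrams, which accounts for the two factors in \eqref{Eq:Poincare} (section~\ref{Sec:Betti}). The singular varieties $Gr_\ee(R_n)$ need no separate argument, because they are unions of cells for $P_n$. Beyond linear algebra, the proof uses only the standard facts on Schubert cells, on tangent spaces of Grassmannians, and on the cohomology of a cellular variety.

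In section~\ref{Sec:Cluster} we use the same cells to recover the application given in \cite{CE}: the non--monomial elements $z_n$ and $u_n$ of the canonical bases of \cite{SZ} and \cite{CI} are generating functions for the Euler characteristics of smooth loci.

\section{Geometry of the quiver Grassmannians}\label{Sec:Geometry}

A representation $M$ of the Kronecker quiver consists of two linear maps $m_a,m_b:M_1\to M_2$. A subrepresentation is a pair of subspaces $N_i\subset M_i$ with $m_aN_1+m_bN_1\subset N_2$. In bases $v_1^{(i)},v_2^{(i)},\dots$ of $M_i$, our three families are given by
$$
\begin{array}{lll}
P_n,\ R_n:\quad& m_av_k^{(1)}=v_k^{(2)},\quad& m_bv_k^{(1)}=v_{k+1}^{(2)},\\[2pt]
I_n:& m_av_k^{(1)}=v_{k-1}^{(2)},& m_bv_k^{(1)}=v_k^{(2)},
\end{array}
$$
where a vector with index out of range is zero. By Kronecker's classification, every other complex indecomposable is obtained from some $R_n$ by an invertible linear substitution in $(m_a,m_b)$. This does not change the subrepresentations, so the three families cover all cases. We always assume $0\le e_i\le\dim M_i$.

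The torus $T$ acts by $t_\lambda v_k^{(i)}=\lambda^{k-1}v_k^{(i)}$. It conjugates $m_a$ and $m_b$ to multiples of themselves, and so acts on $Gr_\ee(M)$. A \emph{cellular decomposition} is a finite partition into affine spaces which can be ordered so that every initial union is closed. A complex projective variety with such a decomposition has no odd cohomology, and its Betti number $b_{2i}$ is the number of cells of dimension $i$.

\subsection{A polynomial model}\label{Sec:Model}

Let $V_m\subset\CC[x]$ be the space of polynomials of degree less than $m$. For $P_n$ we put $v_k^{(1)}=x^{n-k}$ and $v_k^{(2)}=x^{n+1-k}$. Then $m_a$ is multiplication by $x$ and $m_b$ is the inclusion, so that
$$
Gr_\ee(P_n)=\{(U,W)\in Gr_{e_1}(V_n)\times Gr_{e_2}(V_{n+1}):\ U+xU\subset W\}.
$$
The representation $R_n$ is the quotient of $P_n$ by the line spanned by $v_{n+1}^{(2)}=1$. Hence
\begin{equation}\label{Eq:R}
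Gr_{(e_1,e_2)}(R_n)\simeq\{(U,W)\in Gr_{(e_1,e_2+1)}(P_n):\ 1\in W\}.
\end{equation}
Finally, the transpose of $P_n$, written in the dual bases taken in reverse order, is $I_n$. The contragredient action of $T$ is the given one, up to a scalar on each of the two spaces. Taking annihilators therefore gives
\begin{equation}\label{Eq:I}
Gr_{(e_1,e_2)}(I_n)\simeq Gr_{(n-e_2,\,n+1-e_1)}(P_n).
\end{equation}
Both \eqref{Eq:R} and \eqref{Eq:I} are $T$--equivariant isomorphisms of schemes.

\subsection{Attracting sets}\label{Sec:Attracting}

For a finite dimensional space $U$ of polynomials, let $\deg U$ be the set of degrees of its non--zero elements. Any family of monic elements of $U$, one for each of these degrees, is a basis. The subspaces with a given set of degrees form a Schubert cell.

Up to a scalar, $t_\lambda$ sends $f(x)$ to $f(x/\lambda)$. If $f$ is monic of degree $j$, then $\lambda^jf(x/\lambda)\to x^j$ as $\lambda\to0$. Thus $t_\lambda U$ tends to the span of the $x^j$ with $j\in\deg U$. It follows that the fixed points of $Gr_\ee(P_n)$ are spanned by monomials. They correspond to the pairs of sets $(A,B)$ of sizes $(e_1,e_2)$ with
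$$
A\cup(A+1)\subset B\subset\{0,\dots,n\},
$$
which we call \emph{admissible}. The attracting set of such a point is
$$
X_{A,B}=\{(U,W):\ \deg U=A,\ \deg W=B,\ U+xU\subset W\},
$$
the intersection of $Gr_\ee(P_n)$ with a product of two Schubert cells. Degrees can only drop under specialization. So if we order these sets by $\sum_{j\in A}j+\sum_{j\in B}j$, every initial union is closed.

Note that $1\in W$ exactly when $0\in\deg W$. By \eqref{Eq:R}, \emph{the attracting sets for $R_n$ are the $X_{A,B}$ with $0\in B$.}

\subsection{Cellular decomposition}\label{Sec:CellDec}

We need the reduced echelon form in the following version.

\begin{lemma}\label{Lem:Echelon}
Let $(g_i)_{i\in B}$ be monic polynomials with $\deg g_i=i$. Let $U$ be a subspace of their span and $A=\deg U$. For each $j\in A$, the space $U$ contains exactly one polynomial of the form
$$
g_j+\sum_{i<j,\ i\in B\setminus A}c_ig_i .
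$$
\end{lemma}

\begin{proof}
Expand a monic element of $U$ of degree $j$ in the $g_i$. Going downwards, remove each term with $i\in A$, $i<j$, by subtracting a multiple of a monic element of $U$ of degree $i$. This proves existence. The difference of two distinct solutions would be an element of $U$ with degree outside $A$.
\end{proof}

Fix an admissible pair $(A,B)$. Consider the affine space with coordinates
\begin{align*}
\alpha_{ij}&\quad\text{for } 0\le i<j,\quad i\in B\setminus A,\quad j\in A,\\
\beta_{ij}&\quad\text{for } 0\le i<j,\quad i\notin B,\quad j\in B\setminus(A+1).
\end{align*}
For $j=0,1,\dots,n$ in turn, define first $g_j$ (if $j\in B$) and then $f_j$ (if $j\in A$) by
\begin{equation}\label{Eq:Recursion}
g_j=\begin{cases}
xf_{j-1}&\text{if }j\in A+1,\\
x^j+\sum_i\beta_{ij}x^i&\text{otherwise,}
\end{cases}
\qquad\quad
f_j=g_j+\sum_i\alpha_{ij}g_i .
\end{equation}

\begin{proposition}\label{Prop:Cell}
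The map $(\alpha,\beta)\mapsto\big(\langle f_j:j\in A\rangle,\ \langle g_j:j\in B\rangle\big)$ is an isomorphism from this affine space onto $X_{A,B}$.
\end{proposition}

\begin{proof}
The polynomials $f_j$ and $g_j$ are monic of degree $j$. Both $f_j$ and $xf_j=g_{j+1}$ lie in the span of the $g_i$. So the map is a morphism to $X_{A,B}$.

Let $(U,W)\in X_{A,B}$. We show that exactly one choice of $(\alpha,\beta)$ puts every $f_j$ in $U$ and every $g_j$ in $W$. Let $j\in B$, and suppose that this has been achieved in degrees less than $j$.
\begin{itemize}
\item If $j\in A+1$, then $g_j=xf_{j-1}\in xU\subset W$, and there is nothing to choose. Otherwise lemma~\ref{Lem:Echelon}, applied to $W$ and the monomials, gives a unique choice of the $\beta_{ij}$ with $g_j\in W$.
\item The $g_i$ with $i\le j$ now span $W\cap V_{j+1}$, which contains $U\cap V_{j+1}$. If $j\in A$, lemma~\ref{Lem:Echelon}, applied to $U\cap V_{j+1}$ and these $g_i$, gives a unique choice of the $\alpha_{ij}$ with $f_j\in U$.
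\end{itemize}
Hence the map is bijective. No division occurs in the elimination, since all the polynomials are monic. So $\alpha$ and $\beta$ are polynomials in the Schubert cell coordinates of $U$ and $W$, and the inverse is a morphism.
\end{proof}

\begin{remark}\label{Rem:Ring}
Over a commutative ring, the points of a Schubert cell are the submodules having a basis of monic polynomials of the prescribed degrees. For such submodules the two proofs above hold word for word. Thus proposition~\ref{Prop:Cell} holds for the scheme--theoretic intersection $X_{A,B}$, and it holds over $\ZZ$.
\end{remark}

\begin{theorem}\label{Thm:CellDec}
Let $M$ be $P_n$, $R_n$ or $I_n$, and let $X=Gr_\ee(M)$. Then $X^T$ is finite, and the attracting sets $X_L$ form a cellular decomposition of $X$. For every $L\in X^T$ there are $T$--equivariant isomorphisms
$$
X_L\simeq T_L(X_L)=\Hom(L,M/L)^+.
$$
\end{theorem}

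\begin{proof}
By \eqref{Eq:I} it suffices to treat $P_n$ and $R_n$. Section~\ref{Sec:Attracting} and proposition~\ref{Prop:Cell} give the cellular decomposition. Replacing $f_j(x)$ and $g_j(x)$ by $\lambda^jf_j(x/\lambda)$ and $\lambda^jg_j(x/\lambda)$ in \eqref{Eq:Recursion} multiplies $\alpha_{ij}$ and $\beta_{ij}$ by $\lambda^{j-i}$. So $T$ acts linearly on $X_L$, with origin $L$, and $X_L\simeq T_L(X_L)$.

The tangent space at $L$ of the ambient product of Grassmannians is $\bigoplus_i\Hom_\CC(L_i,M_i/L_i)$. Inside it, $T_L(X)$ is $\Hom(L,M/L)$; see \cite{CR}. The tangent space of the product of Schubert cells is spanned by the maps that lower degrees, so it is the positive weight part. By remark~\ref{Rem:Ring}, $T_L(X_L)$ is the intersection of these two subspaces.
\end{proof}

\subsection{Betti numbers}\label{Sec:Betti}

Let $(A,B)$ be admissible, with $B\neq\emptyset$. Join $j$ to $j+1$ for each $j\in A$. This divides $B$ into $\rho=|B|-|A|\ge1$ intervals $[p_1,q_1],\dots,[p_\rho,q_\rho]$, which we list from left to right and which may be adjacent. The left ends form the set $B\setminus(A+1)$, and the right ends form $B\setminus A$. Put
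$$
\mu_k=\#\{j\in A:\ j>q_k\},\qquad \nu_k=\#\{i\notin B:\ 0\le i<p_k\}.
$$
There are $\mu_k$ coordinates $\alpha_{q_kj}$ and $\nu_k$ coordinates $\beta_{ip_k}$. Therefore
\begin{equation}\label{Eq:Dim}
\dim X_{A,B}=(\mu_1+\dots+\mu_\rho)+(\nu_1+\dots+\nu_\rho).
\end{equation}
The two sequences satisfy
\begin{equation}\label{Eq:Box}
|A|\ge\mu_1\ge\dots\ge\mu_\rho=0,\qquad 0\le\nu_1\le\dots\le\nu_\rho\le n+1-|B|.
\end{equation}
Set $\mu_0=|A|$ and $\nu_0=0$. Then the $k$--th interval has $\mu_{k-1}-\mu_k+1$ elements, and the gap before it has $\nu_k-\nu_{k-1}$ elements. So $\mu$ prescribes the lengths and $\nu$ prescribes the gaps. Consequently, for given $|A|$ and $|B|$, every pair $(\mu,\nu)$ as in \eqref{Eq:Box} comes from exactly one admissible pair. Moreover $0\in B$ exactly when $\nu_1=0$.

\begin{theorem}\label{Thm:Poincare}
The Poincar\'e polynomials of $Gr_\ee(R_n)$, $Gr_\ee(P_n)$ and $Gr_\ee(I_n)$ are given by \eqref{Eq:Poincare}. The trivial cases $Gr_{(0,0)}(P_n)$ and $Gr_{(n+1,n)}(I_n)$, which are points, are excluded.
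\end{theorem}

\begin{proof}
The Schubert cells of $Gr_k(k+l)$ are indexed by the monotone sequences of $k$ integers in $[0,l]$, and the dimension of a cell is the sum of its sequence. By \eqref{Eq:Dim} and \eqref{Eq:Box}, the Poincar\'e polynomial is a product of two factors of this kind, one for $\mu$ and one for $\nu$. Let $r=e_2-e_1$.

For $R_n$ we have $|B|=e_2+1$, $\rho=r+1$ and $\nu_1=0$. If $r<0$, there are no cells and both sides vanish. Otherwise $\mu$ has $r$ variable entries in $[0,e_1]$, and $\nu$ has $r$ variable entries in $[0,n-e_2]$. The factors belong to $Gr_r(e_2)$ and $Gr_r(n-e_1)$.

For $P_n$ we have $|B|=e_2$ and $\rho=r$. If $r\le0$, both sides vanish. Otherwise $\mu$ has $r-1$ variable entries in $[0,e_1]$, and $\nu$ has $r$ variable entries in $[0,n+1-e_2]$. The factors belong to $Gr_{r-1}(e_2-1)\simeq Gr_{e_1}(e_2-1)$ and $Gr_r(n+1-e_1)$.

For $I_n$, the previous case and \eqref{Eq:I} give $Gr_{n-e_2}(n-e_1)\simeq Gr_r(n-e_1)$ and $Gr_{r+1}(e_2+1)\simeq Gr_{e_1}(e_2+1)$.
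\end{proof}

\begin{example}
The surface $Gr_{(1,2)}(R_3)$ has the following four cells, so its Poincar\'e polynomial is $(1+t^2)^2$.
$$
\begin{array}{c|c|c|l|l}
A&B&(\mu_1,\nu_2)&U&W\\\hline
\{0\}&\{0,1,2\}&(0,0)&\langle1\rangle&\langle1,\ x,\ x^2\rangle\\
\{0\}&\{0,1,3\}&(0,1)&\langle1\rangle&\langle1,\ x,\ x^3+\beta x^2\rangle\\
\{1\}&\{0,1,2\}&(1,0)&\langle x+\alpha\rangle&\langle1,\ x,\ x^2+\alpha x\rangle\\
\{2\}&\{0,2,3\}&(1,1)&\langle x^2+\beta x+\alpha\rangle&\langle1,\ x^2+\beta x,\ x^3+\beta x^2+\alpha x\rangle
\end{array}
$$
\end{example}

\subsection{The singular locus}\label{Sec:Singular}

The proof of the main result is now complete. For the application we also need to know which cells of $X=Gr_\ee(R_n)$ consist of smooth points. As in \cite{CE}, smoothness refers to the scheme structure. Let $n\ge1$ and $r=e_2-e_1\ge0$. Identify $M_1$ and $M_2$ with a single space $V$ by means of $m_a$, so that $m_b$ becomes a nilpotent Jordan block $J$.

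\begin{proposition}\label{Prop:Singular}
A point $N\in X$ is singular if and only if $\ker J\subset N_1$ and $N_2\subset\im J$. Equivalently, the singular locus is the union of the cells $X_{A,B}$ with $0\in A$ and $n\notin B$.
\end{proposition}

\begin{proof}
The variety of flags $N_1\subset N_2\subset V$ has dimension $r(n-r)+e_1(n-e_2)$. In it, $X$ is defined by the vanishing of $J:N_1\to V/N_2$, which is locally a system of $e_1(n-e_2)$ equations. Every component of $X$ thus has dimension at least $r(n-r)$, and equality holds by theorem~\ref{Thm:Poincare}. So $N$ is smooth exactly when the linearized equations are independent, that is, when the map
$$
\End(V)\to\Hom_\CC(N_1,V/N_2),\qquad \xi\mapsto[J,\xi]
$$
is onto. The trace pairing identifies the dual of the target with the space of $\psi\in\End(V)$ such that $\im\psi\subset N_1$ and $N_2\subset\ker\psi$. Since $\tr(\psi[J,\xi])=\tr([\psi,J]\xi)$, the point $N$ is singular exactly when some non--zero $\psi$ of this kind commutes with $J$, and so lies in $\CC[J]$. Every non--zero $\psi\in\CC[J]$ satisfies $\im\psi\supset\ker J$ and $\ker\psi\subset\im J$, with equalities for $\psi=J^{n-1}$. This proves the first claim. In the polynomial model the two conditions read $1\in U$ and $W\subset V_n$, which gives the second.
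\end{proof}

When the singular locus is not empty, passing to $\im J/\ker J$ identifies it with $Gr_{(e_1-1,e_2-1)}(R_{n-2})$. By iteration one obtains the stratification of \cite{CE}.

\section{Canonical bases of cluster algebras}\label{Sec:Cluster}

The two theorems of this section are also due to \cite{CE}. We write $X^{sm}$ for the smooth locus of $X$.

\subsection{Type $A_1^{(1)}$}

The canonical basis of Sherman and Zelevinsky \cite{SZ} is formed by the cluster monomials and the elements $z_n$, $n\ge1$, where
$$
z_0=2,\qquad z_1=\frac{x_1^2+x_2^2+1}{x_1x_2},\qquad z_{n+1}=z_1z_n-z_{n-1}.
$$
We identify the right hand side of the next formula with a trace. Trace formulas for such elements are familiar from cluster algebras of surfaces \cite{MW}.

\begin{theorem}\label{Thm:Zn}
For $n\ge1$,
$$
z_n=\sum_\ee\chi\big(Gr_\ee(R_n)^{sm}\big)\,x_1^{n-2e_2}x_2^{2e_1-n}.
$$
\end{theorem}

\begin{proof}
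Each cell contributes $1$ to the Euler characteristic. Write $B=\{0\}\cup B'$ with $B'\subset\{1,\dots,n\}$. By proposition~\ref{Prop:Singular}, the smooth cells are given by the conditions
$$
A+1\subset B',\qquad A\setminus\{0\}\subset B',\qquad n\in B'\ \text{ if }\ 0\in A.
$$
If $A$ and $B'$ are regarded as subsets of $\ZZ/n$, these say precisely that $A\cup(A+1)\subset B'$.

Let $\epsilon_j\in\{0,1\}$ be the indicator function of $A\subset\ZZ/n$. Give $j$ the weight $x_1^{-1}x_2^{\epsilon_{j-1}+\epsilon_j-1}$ if $j\in B'$, and the weight $x_1x_2^{\epsilon_{j-1}+\epsilon_j-1}$ otherwise. The product of the weights is $x_1^{n-2e_2}x_2^{2e_1-n}$. The alternative $j\notin B'$ is allowed exactly when $\epsilon_{j-1}=\epsilon_j=0$. Summing first over $B'$, we find that the right hand side equals
$$
\sum_\epsilon\prod_{j\in\ZZ/n}C_{\epsilon_{j-1}\epsilon_j}=\tr C^n,\qquad
C=\frac1{x_1}\begin{pmatrix}(x_1^2+1)/x_2&1\\1&x_2\end{pmatrix}.
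$$
Since $\tr C=z_1$ and $\det C=1$, the Cayley--Hamilton theorem shows that $\tr C^n$ satisfies the recursion defining $z_n$.
\end{proof}

\subsection{Type $A_2^{(1)}$}

Put $w=(x_1+x_3)/x_2$ and $z=(x_1x_2+x_2x_3+1)/(x_1x_3)$, and let
$$
u_0=2,\qquad u_1=zw-2,\qquad u_{n+1}=u_1u_n-u_{n-1}.
$$
The canonical basis of \cite{CI} is formed by the cluster monomials and the products $u_nw^k$, $u_nz^k$ with $n\ge1$, $k\ge0$. Let $R_{n,2}$ be the representation with $V$ at each of three vertices, the identity on the arrows $1\to2$ and $2\to3$, and $J$ on the arrow $1\to3$. The reduction to the Kronecker quiver in the next proof is the one used in \cite{CE}.

\begin{theorem}
For $n\ge1$,
$$
u_n=\sum_\ee\chi\big(Gr_\ee(R_{n,2})^{sm}\big)\,x_1^{n-e_2-e_3}x_2^{e_1-e_3}x_3^{e_1+e_2-n}.
$$
\end{theorem}

\begin{proof}
A subrepresentation is a flag $N_1\subset N_2\subset N_3$ with $JN_1\subset N_3$. Forgetting $N_2$ gives a Grassmann bundle over $Gr_{(e_1,e_3)}(R_n)$, and its smooth locus is the preimage of the smooth locus of the base. The fibre has Euler characteristic $\binom{e_3-e_1}{e_2-e_1}$. Summing over $e_2$ turns the right hand side into
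$$
\sum_{e_1,e_3}\chi\big(Gr_{(e_1,e_3)}(R_n)^{sm}\big)\,x_1^{n-2e_3}x_3^{2e_1-n}w^{e_3-e_1}.
$$
By theorem~\ref{Thm:Zn} this is $z_n(x_1w^{-1/2},x_3w^{-1/2})$. The same substitution sends $z_1$ to $(x_1^2+x_3^2+w)/(x_1x_3)=u_1$, and hence sends $z_n$ to $u_n$.
\end{proof}

\section{Conclusions}

By remark~\ref{Rem:Ring} the cellular decomposition exists over every field, a point raised as a question in \cite{CE}. Counting the points of the cells over $\mathbb{F}_q$ gives Sz\'ant\'o's formulas \cite{Sz}, namely \eqref{Eq:Poincare} with $t^2=q$.

The recursion \eqref{Eq:Recursion} has no relations because the polynomials $xf_{j-1}$ have distinct degrees and can all be taken as basis vectors of $W$. With three or more arrows, different arrows may force elements with the same leading term, and the argument does not apply as it stands.

\end{document}
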